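\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{known}{Theorem}
\renewcommand{\theknown}{\Alph{known}}
\newcommand{\claw}{K_{1,3}}
\newcommand{\Gt}{\Gamma_3}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\co}{\mathrm{co}}
\newcommand{\sm}{\setminus}

\title{Hamiltonian paths in $3$-connected $\{\claw,\Gt\}$-free graphs:\\ a partial proof by hand}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kabela, Ryj\'a\v cek, Skyvov\'a and Vr\'ana proved, in two computer-assisted papers, that $3$-connected $\{\claw,\Gt\}$-free graphs are Hamilton-connected. This note gives a short proof of part of their theorem, with no computation and no special closure. We show that a natural reduction of such a graph can be covered by eight vertices. It follows that the graph is hamiltonian and has a hamiltonian $(a,b)$-path whenever each of $a,b$ is simplicial or survives the reduction. \textbf{The remaining pairs are not treated, so this is not a proof of the theorem at full strength.}
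\end{abstract}

\section{Terminology and notation}

Graphs are finite and simple; multigraphs may have parallel edges. The graph $\Gt$ consists of two disjoint triangles and a path with three edges joining them. A vertex is \emph{simplicial} if its neighborhood is a clique, and \emph{eligible} if its neighborhood is connected and not a clique. The \emph{local completion} at $x$ makes $N(x)$ a clique.

The Wagner graph $W$ has vertex set $\mathbb Z_8$, \emph{rim} edges $\{i,i+1\}$ and \emph{rungs} $\{i,i+4\}$. Subdividing each rung $\{i,i+4\}$ with a vertex $m_i$ gives the graph $W_3$.

\section{Introduction and main result}

The forbidden pairs that make a $3$-connected graph Hamilton-connected have been settled one at a time; see \cite{BFHTV} for $\{\claw,\Gamma_1\}$, \cite{Bian} for $\{\claw,P_9\}$ and \cite{LRVXY} for generalized nets. Our subject is the following result.

\begin{known}[\cite{KRSV2}]\label{A}
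A $3$-connected graph with no induced $\claw$ or $\Gt$ is Hamilton-connected.
\end{known}

Its proof has two stages, and both use a computer. A closure that preserves $\Gt$-freeness is built in \cite{KRSV1}, and the resulting line graphs are analyzed in \cite{KRSV2}. We use the ordinary closure instead. It may create copies of $\Gt$, so we use it only to divide the graph into pieces, and we look for $\Gt$ in the original graph.

Let $G$ be $3$-connected and claw-free, and let $\cl(G)=L(H)$ with $H$ triangle-free (see Section~3). Starting from the core $\co(H)$, contract cycles of length $2$ or $3$ and copies of $K_{3,3}$, deleting loops, for as long as possible. Fix one outcome $K$ and call it the \emph{reduced core}.

An edge of $K$ is \emph{short} if it is an edge of $H$, and \emph{long} if it comes from a path with two edges. These one or two edges of $H$, viewed as vertices of $G$, are its \emph{terminals}. All other vertices of $G$ are \emph{inner}. The \emph{bag} $B_u\subset V(G)$ of $u\in V(K)$ consists of the edges of $H$ incident with a vertex that was contracted into $u$. A \emph{cover} of $K$ is a set of vertices that meets every edge, contains both ends of every long edge, and contains every vertex whose bag has an inner vertex.

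\begin{theorem}\label{main}
Let $G$ be a $3$-connected $\{\claw,\Gt\}$-free graph. Then $G$ is hamiltonian. If $a\ne b$ and each of $a,b$ is simplicial or a terminal, then $G$ has a hamiltonian $(a,b)$-path.
\end{theorem}

In particular, Theorem~\ref{A} follows for $G=L(H)$ when $\co(H)$ has no $K_{3,3}$ and no cycle of length at most $3$. Theorem~\ref{main} says nothing about a pair containing a nonsimplicial inner vertex. All use of $\Gt$-freeness is contained in the next statement, which has no such restriction.

\begin{theorem}\label{cover}
The reduced core $K$ of a $3$-connected $\{\claw,\Gt\}$-free graph $G$ has a cover with at most eight vertices. If $K\simeq W$ and $V(K)$ is its only cover, then $G\simeq L(W_3)$.
\end{theorem}

The passage from a small cover to a hamiltonian path, including the treatment of the Petersen contraction, follows Vr\'ana, Zhan and Zhang \cite{VZZ} and Ozeki and Zhang \cite{OZ}. The reduction is a restricted form of Catlin's \cite{Ca}. The graph $W_3$ was found in \cite{KRSV2}, where the fact behind Lemma~\ref{wagner} is checked by computer. The pattern of period three in Lemma~\ref{bare} also occurs there, along long cycles. No result of \cite{KRSV1,KRSV2} is used.

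\section{Preliminaries}

The \emph{closure} $\cl(G)$ of a claw-free graph $G$ is obtained by local completions at eligible vertices, until none remains.

\begin{known}[\cite{R}]\label{B}
The closure is the line graph of a triangle-free graph, and it is hamiltonian if and only if $G$ is.
\end{known}

We need only the following special case of a result of Brandt, Favaron and Ryj\'a\v cek.

\begin{known}[\cite{BFR}]\label{C}
Let $G'$ be the local completion of a claw-free graph $G$ at an eligible vertex. Suppose that neither $N_G(a)$ nor $N_G(b)$ contains an induced path on three vertices. If $G'$ has a hamiltonian $(a,b)$-path, then so does $G$.
\end{known}

\begin{known}[\cite{HNW,LLZ}]\label{D}
Let $|E(H)|\ge3$. Then $L(H)$ is hamiltonian if and only if some closed trail of $H$ meets every edge. It has a hamiltonian $(a,b)$-path if and only if $H$ has a trail with first edge $a$ and last edge $b$ whose interior vertices meet every edge.
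\end{known}

If $L(H)$ is $3$-connected, the \emph{core} $\co(H)$ arises by deleting the pendant edges and suppressing the vertices of degree $2$. The core of a star is a single vertex.

\begin{known}[\cite{S}]\label{E}
The core is a single vertex or is $3$-edge-connected, and its vertices meet every edge of $H$.
\end{known}

\begin{known}[\cite{Ca,Ca2}]\label{F}
Let $X$ be a cycle of length $2$ or $3$, or $K_{3,3}$. Every subset of $V(X)$ of even size is the set of odd-degree vertices of a connected spanning subgraph of $X$.
\end{known}

The last tool derives from work of Bau and Holton on cubic graphs. The form for $|A|\le7$ is stated in \cite{VZZ}.

\begin{known}[\cite{LRVXY}]\label{G}
Let $J$ be a $3$-edge-connected multigraph, $h\in E(J)$, and $A\subset V(J)$ with $|A|\le8$. Then either a closed trail contains $h$ and $A$, or $|A|=8$ and $J$ contracts to the Petersen graph so that $h$ becomes an edge $xy$ and $A$ is mapped onto the eight vertices other than $x,y$.
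\end{known}

\section{Bags and forks}

In this section $G$ is $3$-connected and $\{\claw,\Gt\}$-free, and $K$ has more than one vertex. So $K$ is simple, has minimum degree at least $3$, and contains no triangle and no $K_{3,3}$. Two adjacent vertices of $G$ lie in a common bag or are the two terminals of a long edge.

\begin{lemma}\label{bags}
Each bag induces a $2$-connected graph in which its terminals are simplicial. If the bag is not a clique, each of its terminals has two inner neighbors in it.
\end{lemma}

\begin{proof}
Let $E$ be the set of edges of $H$ at a vertex of $\co(H)$, and let $y\in V(G)$. The set $E-y$ is connected in $\cl(G)$. We undo the completions one at a time. A completed vertex $x$ is simplicial in $\cl(G)$, so it is a pendant edge of $H$. If completing $x$ added an edge $pq$ inside $E-y$, then $N[x]\subset E$. We replace $pq$ by $pxq$ if $x\neq y$, and by a path in the connected set $N(x)$ if $x=y$. So $E$ induces a $2$-connected subgraph of $G$. Each later contraction unites bags along a $2$-edge-connected multigraph, which preserves this property.

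A terminal $x\in B_u$ of an edge $uv$ has a neighbor $x^*$ outside $B_u$. As $K$ is simple and triangle-free, $x^*$ has no neighbor in $B_u-x$. Since $G$ is claw-free, $C=N[x]\cap B_u$ is a clique. If $C\ne B_u$, then two vertices of $C$ have neighbors in $B_u\sm C$. They are not simplicial in the bag, so they are inner.
\end{proof}

Call $u$ \emph{fat} if $B_u$ is not a clique, and \emph{thin} if $B_u$ consists of three terminals. A thin vertex is not fat. Adjacent terminals of a bag have the same closed neighborhood in it, so adjacency partitions the terminals of $B_u$ into \emph{classes}. The \emph{gap} between two terminals of $B_u$ is their distance in the bag minus one.

A \emph{fork of depth $d$} at a terminal $x\in B_u$ is an induced path $x=y_0,\dots,y_d$ in $B_u$ together with two further adjacent vertices of $B_u$, the \emph{tips}, whose only neighbor on the path is $y_d$. The vertices $y_1,\dots,y_d$ are necessarily inner. The fork is \emph{inner} if both tips are inner. Every terminal has a fork of depth $0$, and an inner one if $u$ is fat.

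A \emph{route} is a path $u_0\dots u_k$ in $K$ with $k\ge1$. Joining its terminals by shortest paths in $B_{u_1},\dots,B_{u_{k-1}}$ gives an induced path in $G$. The number $\lambda$ of vertices of that path is the \emph{length} of the route. Thus short edges contribute $1$, long edges contribute $2$, and each interior vertex contributes its gap.

\begin{lemma}\label{forks}
Let $u_0\dots u_k$ be a route of length $\lambda$. Let $\Phi\subset B_{u_0}$ and $\Psi\subset B_{u_k}$ be forks of depths $d,d'$ at its end terminals, with $d+\lambda+d'=4$. Then one of the following holds:
\begin{itemize}
\item[(a)] some tip is a terminal of an edge of $K$ that joins two nonconsecutive vertices of the route;
\item[(b)] a tip of $\Phi$ and a tip of $\Psi$ are adjacent terminals of short edges $u_0m$ and $u_km$, where $m$ is off the route.
\end{itemize}
Moreover:
\begin{itemize}
\item[(i)] $k\ne1$.
\item[(ii)] If $k=2$, then {\rm(b)} holds; if also $d'=0$, then $u_2$ is not fat.
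\item[(iii)] If $\Phi$ is inner, then $k\ge3$. If also $d'=0$, then $u_k$ is thin, and a short edge joins it to $u_0$ or, when $k=4$, to $u_1$.
\end{itemize}
\end{lemma}

\begin{proof}
The path and the two forks form a copy of $\Gt$, unless a tip coincides with or is adjacent to one of their vertices in another bag. This gives (a) or (b). Alternative (a) needs $k\ge3$, and (b) needs $k\ge2$.

If $\Phi$ is inner, the offending tip belongs to $\Psi$, and it is the terminal of a short edge $u_ku_i$ with $i\le k-3$. As $k\le4$ and $K$ is triangle-free, there is at most one such edge. If $d'=0$, any two neighbors in $B_{u_k}$ of the last terminal can serve as tips. So there are only two such neighbors, and one of them is a terminal. By Lemma~\ref{bags}, $u_k$ is thin. This proves (iii), and the end of (ii) follows by applying (iii) in reverse.
\end{proof}

Two consequences will be used constantly.
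\begin{itemize}
\item[(P1)] A terminal of a short edge has no fork of depth $3$, and a terminal of a long edge has no fork of depth $2$.
\item[(P2)] A route of length $4$ from a fat vertex has $k\ge3$, and it ends at a thin vertex joined by a short edge to $u_0$ or, when $k=4$, to $u_1$.
\end{itemize}

Let $x=y_0,\dots,y_{t+1}=x'$ be a shortest path in a bag between terminals with gap $t\ge1$. For $1\le i\le t$, the set $N(y_i)\sm N[y_{i-1}]$ is a clique containing $y_{i+1}$. It has no neighbor among $y_0,\dots,y_{i-1}$, because the path is shortest. Call position $i$ \emph{bare} if this clique is $\{y_{i+1}\}$. A position $i$ that is not bare yields a fork of depth $i$ at $x$.

\begin{lemma}\label{bare}
{\rm(i)} If position $t$ is bare, then all neighbors of $x'$ in the bag are adjacent to $y_{t-1}$, and $x'$ has a fork of depth $1$.

{\rm(ii)} If two consecutive positions are bare, then $x'$ is a terminal of a long edge and has a fork of depth $1$.
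\end{lemma}

\begin{proof}
(i) Let $Y$ be the set of neighbors of $x'$ in the bag. It is a clique containing $y_t$, so $Y\subset N(y_{t-1})$, and $Y$ consists of inner vertices. Without a fork of depth $1$ at $x'$, the only neighbor of $Y$ outside $Y\cup\{x'\}$ is $y_{t-1}$. By $2$-connectedness the bag is then $Y\cup\{x',y_{t-1}\}$, which has too few terminals.

(ii) Take the last pair $i,i+1$ of bare positions, and put $Y=N(y_{i+1})-y_{i+2}$. Then $Y\subset N(y_{i-1})$, $Y$ is a clique, and $|Y|\ge2$. Since $\{y_{i-1},y_{i+2}\}$ is not a cut of $G$, some vertex of $Y$ has a neighbor outside $Y\cup\{y_{i-1},y_{i+1}\}$. We may assume that this vertex is $y_i$. On the reversed path, the positions of $y_i$ and $y_{i+1}$ are now not bare.

If position $i+3$ or $i+4$ exists and is not bare, we get an induced $\Gt$; its two triangles are nonadjacent because the path is shortest. So these positions are bare when they exist, and $t\le i+3$ by the choice of $i$. If $t=i+1$, then $x'$ has only one neighbor in the bag, contrary to Lemma~\ref{bags}. If $t=i+2$, then $x'$ has forks of depths $2$ and $3$, contrary to (P1). So $t=i+3$. Then $x'$ has a fork of depth $3$, so its edge is long, and (i) applies.
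\end{proof}

\begin{lemma}\label{deep}
No terminal of a long edge has a fork of depth $1$. Consequently, two consecutive positions are never both bare.
\end{lemma}

\begin{proof}
Call a long edge $uv$ \emph{deep from $u$ to $v$} if its terminal in $B_u$ has a fork $\Phi$ of depth $1$. In that case $u$ is fat. By Lemma~\ref{forks}(i), the terminal $x\in B_v$ of $uv$ has no fork of depth $1$ or $2$. In particular, no edge is deep in both directions.

Let $vw$ be another edge. By (P2), the route $uvw$ does not have length $4$. So if its gap at $v$ is $0$, then $vw$ is short. If the gap is positive, then $vw$ is deep from $v$ to $w$, by Lemma~\ref{bare}.

Suppose that $vw$ is short. Apply Lemma~\ref{forks}(ii) to $uvw$ and $\Phi$. It shows that $w$ is not fat, and gives short edges $uu'$, $u'w$ with gap $0$ at $u'$. Let $z$ be a third neighbor of $w$. One of the routes $uvwz$, $uu'wz$ has length $4$, so $z$ is thin and $zu$ is a short edge. The edge $wz$ is short, since otherwise (P2) for $uzwv$ would make $uv$ short. Thus
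\begin{equation}\label{two}
\text{if $v$ has a short edge, then $u$ has two short edges.}
\end{equation}
If $v$ had a second short edge $vw'$, then (P2) for $uu'wvw'$ and $uzwvw'$ would make $w'$ adjacent to $u'$ and $z$. Then $\{u,w,w'\}$ and $\{v,u',z\}$ would span a $K_{3,3}$.

So every head of a deep edge has at most one short edge, and is therefore the tail of a deep edge. Let $Z$ be the set of heads of deep edges whose tails are heads as well. If any deep edge exists, then $Z\neq\emptyset$. By \eqref{two}, a vertex of $Z$ has no short edge. Hence exactly one deep edge enters it, and at least two leave it, with their heads in $Z$. This gives $2|Z|\le|Z|$, a contradiction.
\end{proof}

\begin{lemma}\label{one}
Let $x\in B_u$ be a terminal of $uv$ with a fork $\Phi$ of depth $1$. Then $uv$ is short, and
\begin{itemize}
\item[(i)] $\Phi$ is not inner;
\item[(ii)] no terminal of $B_v$ has gap $1$ from $x$.
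\end{itemize}
\end{lemma}

\begin{proof}
The edge $uv$ is short by Lemma~\ref{deep}, and $u$ is fat.

(i) Suppose that $\Phi$ is inner, and let $w\ne u$ be any neighbor of $v$. By Lemma~\ref{forks}, the route $uvw$ has length neither $3$ nor $4$, and $x$ has no fork of depth $2$ or $3$ in $B_v$. By Lemmas~\ref{bare} and~\ref{deep}, its gap at $v$ is at most $2$, and gap $2$ would force $vw$ to be short. So $uvw$ has length $2$.

By Lemma~\ref{forks}(iii), the terminal $vw$ has no fork of depth $1$ or $2$ in $B_w$. In the same way, it follows that $uvwz$ has length $3$ or $4$ for each neighbor $z\ne v$ of $w$. So $z$ is thin and $zu$ is a short edge.

Let $w'\notin\{u,w\}$ be another neighbor of $v$. We claim that $z$ is adjacent to $w'$. If $uvwz$ has length $3$, apply (P2) to $uzwvw'$. Otherwise $zwvw'$ has length $4$. In Lemma~\ref{forks}, alternative (a) gives the claim. Alternative (b) gives a neighbor $m\ne v$ of $w'$ adjacent to $z$; but $m$ is adjacent to $u$, just as $z$ is, and this creates a triangle. Two choices $z_1,z_2$ of $z$ now give a $K_{3,3}$ on $\{u,w,w'\}$ and $\{v,z_1,z_2\}$.

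(ii) Suppose that $uvw$ has gap $1$ at $v$. Then $v$ is fat, and $vw$ is short by (P2). Lemma~\ref{forks}(ii) shows that $w$ is not fat, and gives short edges $uu'$, $u'w$ with gap $0$ at $u'$. The terminal $uu'$ is a tip of $\Phi$, so it has gap $1$ from $x$. By (P2) for $uvwu'$, the vertex $u'$ is thin.

Let $z$ be a third neighbor of $w$, and let $y$ be the third neighbor of $u'$. One of $uvwz$, $uu'wz$ has length $4$, so $z$ is thin and $zu$ is short. The edge $wz$ is short, since otherwise $uzwv$ would make $v$ thin. The edge $u'y$ is short too. Otherwise $vwu'y$ would make $y$ thin with a short edge to $v$, and then $vyu'u$ would make $u$ thin. Now (P2) for $vuu'y$ and $uzwu'y$ shows that $y$ is adjacent to $v$ and $z$. So $\{u,w,y\}$ and $\{v,u',z\}$ span a $K_{3,3}$.
\end{proof}

Let $Q_u$ be the graph on the classes of $B_u$ in which two classes are adjacent if their gap is $1$.

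\begin{lemma}\label{conn}
Each $Q_u$ is connected.
\end{lemma}

\begin{proof}
Suppose not, so $u$ is fat. Call two terminals \emph{separated} if they lie in different components of $Q_u$. Separated terminals $x,x'$ have gap $t\ge2$. So each has a fork of depth $1$ or $2$, and belongs to a short edge.

We show that $t=2$. Let $t\ge3$, and take a shortest path $x=y_0,\dots,y_{t+1}=x'$. The last position of the reversed path is bare. For $t=3$ this is (P1). For $t\ge4$, position $3$ is bare by (P1), so position $4$ is not, and a second vertex in $N(y_1)\sm N[y_2]$ would complete a $\Gt$.

By Lemma~\ref{bare}(i), $x$ has a fork of depth $1$, and all its neighbors in the bag are adjacent to $y_2$. By Lemma~\ref{one}(i), one tip $x_1$ of this fork is a terminal. It has gap $1$ from $x$ and is adjacent to $y_2$. Since $x_1$ is simplicial in the bag, its gap from $x'$ is exactly $t-1$. We may therefore assume that $t=3$. By symmetry, some terminal $x_2$ with gap $1$ from $x'$ is also adjacent to $y_2$. Then $x,x_1,x_2,x'$ lie in one component, a contradiction.

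Now let $uv$ and $uv'$ have separated terminals. The route $vuv'$ has length $4$. By Lemma~\ref{forks}(ii), neither $v$ nor $v'$ is fat, and there are short edges $vw$, $wv'$ with gap $0$ at $w$. We claim that every neighbor $w_1\notin\{u,w\}$ of $v$ is adjacent to $v'$. If $vw_1$ is short, apply (P2) to $uv'wvw_1$. If it is long, apply Lemma~\ref{forks} to $v'wvw_1$. Alternative (a) gives the claim. In alternative (b), the vertex $m$ is adjacent to $v$ by the short case with $v,v'$ exchanged, and $vmw_1$ is a triangle.

Finally, some terminal $uv$ is separated from two others, $uv'$ and $uv''$. Every neighbor of $v$ is then adjacent to $v'$ and $v''$, which gives a $K_{3,3}$.
\end{proof}

Call a graph $F$ a \emph{frame} on $M$ if the following hold. The graph $M$ is connected, has minimum degree at least $3$, and contains no triangle and no $K_{3,3}$. The graph $F$ arises from $M$ by subdividing each edge at most once and attaching at most one pendant edge to each vertex of $M$. The vertices of $M$ are the \emph{branch vertices}, and subdivided edges are \emph{long}. A \emph{cover} of $F$ is a set of branch vertices that meets every edge of $F$.

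\begin{lemma}\label{frame}
There is a frame $F$ such that $L(F)$ is an induced subgraph of $G$, and every cover of $F$ yields a cover of $K$ that is no larger.
\end{lemma}

\begin{proof}
Keep all terminals. If $B_u$ has one class and contains an inner vertex, keep one inner vertex adjacent to that class. If $B_u$ has several classes, take a spanning tree of $Q_u$, and for each of its edges keep a common neighbor of the two classes. By claw-freeness, such a vertex is adjacent to no third class, and two such vertices are adjacent exactly when they share a class. So the kept vertices induce $L(F)$, where $F$ arises from $K$ by subdividing the long edges, attaching pendant edges, and replacing some vertices by trees.

A class has degree $2$ in $F$ only if it is a leaf of its tree and consists of one terminal $x$. Its neighbor in the tree then has degree at least $3$, so $x$ has a fork of depth $1$. By Lemmas~\ref{one} and~\ref{conn}, the edge of $x$ is short and the bag at its other end has only one class. Hence no two vertices of degree $2$ are adjacent.

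Let $M$ be the core of $F$. A cycle of length at most $4$ in $M$ meets each tree in at most one vertex, since otherwise $K$ would have a shorter cycle. So $F$ is a frame on $M$. Contracting the trees maps covers to covers.
\end{proof}

\section{Proofs of Theorems~\ref{main} and~\ref{cover}}

Call a path with four edges a \emph{$4$-path}. If $L(F)$ is $\Gt$-free, then $F$ has the following property.
\begin{itemize}
\item[$(*)$] If each end of a $4$-path has at least two neighbors off the path, then the two ends have at most three such neighbors in total. In particular, they have a common one.
\end{itemize}
Indeed, two disjoint pairs of such neighbors would give a tree whose line graph is $\Gt$. In the next three lemmas, $F$ is a frame on $M$ satisfying $(*)$. Adjacency and degrees refer to $F$, and a dot in a path denotes a subdividing vertex.

\begin{lemma}\label{long}
If $F$ has a long edge, then it has a cover with at most eight vertices.
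\end{lemma}

\begin{proof}
Let $\alpha$ be a vertex with the largest number of long edges.

\medskip\noindent\textbf{Case 1:} \emph{$\alpha$ has long edges $\alpha\mu_i\beta_i$ for $i=1,2,3$.}

By $(*)$, any two $\beta_i,\beta_j$ have a common neighbor $m$, which is a branch vertex. The path $\alpha\mu_i\beta_im\beta_j$ then shows that $\alpha$ and $\beta_j$ have degree $3$. Every $4$-path that starts with $\alpha\mu_i\beta_i$ and ends at a branch vertex must end at some $\beta_j$. Hence the two remaining neighbors of each $\beta_i$ are branch vertices. They form a set $U$ with $|U|\le4$, and the only branch vertices adjacent to $U$ are the $\beta_j$.

Suppose that some further branch vertex $t$ is joined by a long edge to $m\in U$. Let $N(\beta_i)=\{\mu_i,m,m'\}$. The path $m'\beta_im\cdot t$ forces a long edge $tm'$, so $t$ has long edges to all of $U$. It has no other neighbor $t'$ in $M$, as the paths $\beta_im\cdot tt'$ and $m\cdot t\cdot t'$ show. Thus $t$ has at least three long edges, so it has degree $3$ like $\alpha$, and $|U|=3$. A second such vertex $t_2$ would violate $(*)$ on $t\cdot m\cdot t_2$. Whether or not $t$ exists, $|V(M)|\le8$.

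\medskip\noindent\textbf{Case 2:} \emph{every vertex has at most two long edges.}

Let $\alpha\mu\beta$ be a long edge, and put $A=N(\alpha)-\mu$ and $B=N(\beta)-\mu$. These sets are disjoint. Let $R$ be the set of branch vertices outside $\{\alpha,\beta\}\cup A\cup B$ with a neighbor in $A\cup B$. Let $S$ be the set of all remaining branch vertices. A subdividing vertex in $A\cup B$ has its second neighbor, its \emph{partner}, in $R$.

If $r\in R$ is adjacent to $p\in A$, then the path $\beta\mu\alpha pr$ gives $|B\cup(N(r)-p)|\le3$; the symmetric statement also holds. So each $r\in R$ has neighbors in both $A$ and $B$, and at most one \emph{outer} neighbor, meaning one outside $A\cup B$. Let $R_1$ be the set of those $r$ that have an outer neighbor. If $r\in R_1$, then $|A|=|B|=2$ and $r$ has exactly one neighbor in each of $A,B$.

We claim that every $s\in S$ has a neighbor in $R_1$, and that all branch vertices adjacent to $s$ lie in $R_1$. Suppose first that $s$ is adjacent to $R$ or has a long edge to $A\cup B$. Then a path with three edges leads from $\alpha$ or $\beta$ to $s$. Extending it by one edge and using $(*)$ shows that every branch vertex adjacent to $s$ lies in $R$. There is at least one such vertex, since $s$ has at most two long edges.

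It remains to see that $S$ has no other vertices. A long edge from $r\in R$ to $s'\in S$ would violate $(*)$ on $\alpha pr\cdot s'$. So consider a long edge $ss'$ within $S$, where $s$ is adjacent to $r\in R_1$. Some neighbor $p\in A\cup B$ of $r$ is a branch vertex, since $M$ is triangle-free. The path $prs\cdot s'$ shows that $s'$ is adjacent to $R$ or has a long edge to $p$. As $M$ is connected, the claim follows.

Let $C$ consist of $\alpha,\beta$, the branch vertices of $A\cup B$, the partners, and one vertex for each $r\in R_1$: its outer neighbor if that lies in $S$, and otherwise $r$ itself. Then $C$ is a cover, and $|C|\le2+|A|+|B|+|R_1|$.

If $|A|\ge4$ or $|B|\ge4$, then $R=S=\emptyset$. The paths $p\alpha\mu\beta q$ then show that all branch vertices $p\in A$, $q\in B$ are adjacent in $M$, which gives a $K_{3,3}$. So $|C|\le8$ unless $|A|=|B|=2$ and $|R_1|\ge3$, which we now assume.

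If $p\in A$ has degree at least $4$, then the path $p\alpha\mu\beta q$ shows that each branch vertex $q\in B$ is of one of two types:
\begin{itemize}
\item[(I)] $q$ has degree $3$ and is adjacent to $p$;
\item[(II)] $p$ has degree $4$ and $N(q)-\beta\subset N(p)$.
\end{itemize}

\noindent\textbf{Subcase 2.1:} \emph{$\alpha$ has only one long edge.}
Then the long edges form a matching, and $A\cup B$ consists of branch vertices. Suppose that $A=\{p,p'\}$ and $p$ has degree at least $4$. A vertex of type (I) has at most one neighbor in $R$. A vertex of type (II) has a common neighbor with $p'$, by $(*)$; this neighbor is adjacent to $p$ and so is not in $R_1$. Every combination of types now gives $|R_1|\le2$, a contradiction.

By symmetry, all vertices of $A\cup B$ have degree $3$. So $3\le|R|\le4$. Each vertex of $S$ has two neighbors in $R_1$, so $|S|\le|R|/2$. Take $\alpha,\beta$, the sets $R$ and $S$, and those vertices of $A\cup B$ with a neighbor outside $R\cup\{\alpha,\beta\}$. This is a cover of size at most $2+|R|+\lfloor|R|/2\rfloor+2(4-|R|)=8$.

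\smallskip\noindent\textbf{Subcase 2.2:} \emph{$A=\{\mu',p\}$, where $\mu'$ is a subdividing vertex with partner $r_0$.}
Let $q\in B$ be adjacent to $r_0$, and write $B=\{q,q'\}$. Since $M$ is triangle-free, $q$ is a branch vertex and $r_0$ is not adjacent to $p$.

If $p$ has degree $3$, then $|R|\le3$. Otherwise $q$ is of type (I), so $r_0$ is its only neighbor in $R$. Then $q'$ has at most two neighbors in $R$, and again $|R|\le3$. So $R=R_1=\{r_0,r_1,r_2\}$, with $r_1,r_2$ adjacent to $p$.

We have $|C|\le8$ unless the outer neighbor of $r_0$ lies in $S$ and is adjacent to neither $r_1$ nor $r_2$. In that case the paths $r_0\mu'\alpha pr_i$ force $r_1,r_2$ to be adjacent to $q$. Then $q$ is not of type (I), so $N(p)=\{\alpha,r_1,r_2\}$. Also $q'$ has no neighbor in $R$, so it is a branch vertex. The path $p\alpha\mu\beta q'$ now violates $(*)$.
\end{proof}

\begin{lemma}\label{plain}
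If $F$ has no long edge, then it has a cover with at most eight vertices.
\end{lemma}

\begin{proof}
Let $v$ have maximum degree $d$. Let $N_i$ be the set of branch vertices at distance $i$ from $v$. The \emph{parents} of a vertex of $N_2$ are its neighbors in $N_1$, and it is their \emph{child}. By $(*)$, $N_4=\emptyset$ and $N_3$ is independent. If $d=3$, then $\{v\}\cup N_2$ is a cover of size at most $7$.

Let $d\ge4$. For a path $vabcu$ ending at a branch vertex, $(*)$ gives:
\begin{itemize}
\item[(1)] If $c\notin N_1$, then either $u$ has degree $3$ and is adjacent to $v$ or $a$, or $d=4$ and $N(u)-c\subset N(v)$.
\item[(2)] If $c\in N_1$ and $d\ge5$, then either $u$ has degree $3$ and is adjacent to $a$, or $d=5$ and $N(u)\subset N(v)$.
\end{itemize}
By (1), every parent of an end of an edge inside $N_2$ has degree $3$.

Let $Z$ be the subgraph induced by $N_2\cup N_3$. We claim that if $c$ has at least two neighbors in $Z$, then each such neighbor $u$ satisfies $N(u)-c\subset N_1$. Suppose not.

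First let $c\in N_3$. By (1), $u$ has degree $3$ and a single parent $a$, and $a$ is the only parent of every other neighbor $b\in N_2$ of $c$. For $a'\in N_1-a$, the path $cbava'$ violates $(*)$.

Now let $c\in N_2$. By the previous case, its neighbors in $Z$ lie in $N_2$. Let $b\ne u$ be one of them. By (1), $u$ has degree $3$ and a single parent $a$, which is also the only parent of $b$. So $b$ and $u$ each have a second neighbor in $Z$, and the argument can be repeated with either of them in place of $c$. Those second neighbors and $c$ therefore have degree $3$ and a common single parent $a'$. Since $a$ and $a'$ have degree $3$, this component of $Z$ is a $4$-cycle $bcuc'$. Take $a^*\in N_1\sm\{a,a'\}$ and a child $b^*$ of $a^*$. The path $bava^*b^*$ violates $(*)$. This proves the claim.

So each component of $Z$ is a single vertex, a single edge inside $N_2$, or a star with $j\ge2$ leaves. Both ends of a single edge, and all leaves of a star, have at least two parents.

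\medskip\noindent\textbf{Case 1:} $d=4$.
Let $C_1$ consist of $v$, $N_1$, the centers of the stars and all vertices of the other components. Let $C_2$ consist of $v$, $V(Z)$ and the vertices of $N_1$ with a pendant edge. Both sets are covers.

A single vertex, a single edge and a star contribute $2$, $4$ and $j+2$ to $|C_1|+|C_2|$, respectively. They send at least $3$, $4$ and $j+3$ edges to $N_1$. At most $12$ edges leave $N_1$ away from $v$, pendant edges included. Hence $|C_1|+|C_2|\le2+4+12$. Equality would require all components to be single edges and all vertices of $N_1$ to have degree $4$, which is impossible. So one of the two covers has at most eight vertices.

\medskip\noindent\textbf{Case 2:} $d\ge5$.
By (1), the leaves of a star have degree $3$ and the same two parents $a,a'$. Three leaves would give a $K_{3,3}$. So there are two leaves, the center $c$ lies in $N_2$, and $a,a'$ have degree $3$. For a leaf $b$, a vertex $a^*\in N_1\sm\{a,a'\}$ and a child $b^*\ne c$ of $a^*$, the path $bava^*b^*$ violates $(*)$. Thus there are no stars, $N_3=\emptyset$, and each vertex of $N_2$ has at least two parents. Each vertex of $N_2$ therefore ends a path as in (2), and so has no pendant edge.

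Let $d=5$. Each edge of $Z$ has at least four parents, and each of these has only two children. So $Z$ has at most two edges. The vertex $v$, the set $N_1$ and one end of each such edge form a cover of size at most $8$.

Let $d\ge6$. By (2), two vertices with a common parent have the same parents and have degree $3$. A vertex with three parents would then give a $K_{3,3}$. So $Z$ has an edge $bc$. Let $a$ be a parent of $b$, let $u$ be the other child of $a$, and let $a'$ be a parent of $c$. By $(*)$ for $uava'c$, the vertices $u$ and $c$ have a common parent. Then $b$ and $c$ have the same parents, which gives a triangle.
\end{proof}

\begin{lemma}\label{wagner}
If $M=W$ and every branch vertex has a pendant or long edge, then $F\simeq W_3$.
\end{lemma}

\begin{proof}
Some edge is long, since otherwise the path $01234$ violates $(*)$.

Suppose that two long edges meet at $0$. They are not $01$ and $07$, since $1$ and $7$ have no other common neighbor. So we may assume that $01$ and $04$ are long and $07$ is not. The path $1\cdot0\cdot4$ forces $15$ and $45$ to be unsubdivided. The path $51\cdot07$ forces $56$ to be unsubdivided and $5$ to have no pendant edge. This contradicts the hypothesis at $5$. So the long edges form a matching.

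Suppose that $01$ is long. The paths $70\cdot15$ and $40\cdot12$ show that $67$ and $23$ are unsubdivided, and that $7$ and $2$ have no pendant edges. So $37$ and $26$ are long, and $70\cdot12$ violates $(*)$. Hence only rungs are long.

If $04$ is long, then $10\cdot43$ shows that $1$ and $3$ have no pendant edges, so their rungs are long. Repeating this, all rungs are long and there are no pendant edges.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{cover}]
We may assume that $K$ has more than one vertex. The first statement follows from Lemmas~\ref{frame}, \ref{long} and~\ref{plain}.

Suppose that $K\simeq W$ and $V(K)$ is its only cover. Each bag has three terminals, so the frame $F$ of Lemma~\ref{frame} is a frame on $W$. Every branch vertex has a pendant or long edge, so $F\simeq W_3$. If some vertex of $K$, say $0$, were fat, then the route $0156$ would have length $4$ and would contradict (P2). So every bag has a single class. Since $F$ has no pendant edge, there are no inner vertices, and $G\simeq L(W_3)$.
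\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $A$ be a smallest cover of $K$, so $|A|\le8$. By Theorem~\ref{F}, a trail of $K$ through $A$ lifts, one contraction at a time, to a trail of $\co(H)$ through all vertices contracted into $A$. An end of the trail at a contracted vertex can be placed at any vertex contracted into it. The vertices of the lifted trail meet every edge of $H$.

If $K$ is a single vertex, we use the trivial trail. Otherwise, Theorem~\ref{G} with any $h\in E(K)$ gives a closed trail through $A$, because $h$ has an end in $A$. So $G$ is hamiltonian by Theorems~\ref{D} and~\ref{B}.

Now consider $a$ and $b$. A simplicial vertex stays simplicial under local completions. A terminal has, in $\cl(G)$, a neighborhood consisting of two cliques with no edge between them, and it has neighbors in both already in $G$. By claw-freeness, at no stage does the neighborhood of $a$ or $b$ contain an induced path on three vertices. By Theorems~\ref{C} and~\ref{D}, it suffices to find a trail of $H$ from edge $a$ to edge $b$ whose interior meets every edge.

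If $a$ is simplicial, it is a pendant edge of $H$; let $s\in A$ be the vertex whose bag contains it. If $a$ is a terminal, let $s$ be its edge of $K$. Define $t$ from $b$ in the same way. If $s=t$, let $J=K$, and let $h$ be $s$ itself or an edge at $s$; when $K$ is a single vertex, the trivial trail suffices. If $s\ne t$, subdivide those of $s,t$ that are edges, and join the two resulting vertices by a new edge $h$ to obtain $J$. In all cases $J$ is $3$-edge-connected. A closed trail of $J$ through $h$ and $A$ lifts to the required trail of $H$; here we use that both ends of a long edge lie in $A$.

So suppose that the second outcome of Theorem~\ref{G} holds. Then $|A|=8$ and $h$ has no end in $A$. Hence $s$ and $t$ are distinct edges, and $J$ is simple. Each of the ten contracted sets is left by exactly three edges.

Let $z$ be a vertex of $K$ outside $A$. Its neighbors lie in $A$ or are ends of $h$, so at most one of them is in the same set as $z$, and at least two edges leave that set from $z$. If the set contains a vertex of $A$, then it contains no second such $z$, and that vertex of $A$ has degree at most $2$, which is impossible. If the set contains an end of $h$, then two more edges leave from that end, which is again impossible. So every set is a single vertex, and $J$ is the Petersen graph.

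Thus $K\simeq W$ and $A=V(K)$, and Theorem~\ref{cover} gives $G\simeq L(W_3)$. Since $J$ has girth $5$, the edges $s,t$ together meet all four $4$-cycles of $W$, so they are opposite rungs. By symmetry, $a=0m_0$ and $b=2m_2$. The trail
\[
0,\ m_0,\ 4,\ 3,\ m_3,\ 7,\ 0,\ 1,\ m_1,\ 5,\ 6,\ m_2,\ 2
\]
is as required.
\end{proof}

\section{Concluding remarks}

\noindent\textbf{1.} What is missing from Theorem~\ref{A} is the case in which $a$ or $b$ is a nonsimplicial inner vertex. Theorem~\ref{C} may then fail to apply, and a contracted cycle that contains the first edge of the trail cannot always be restored. One can leave such cycles uncontracted, but then $K$ has triangles or a double edge, and Lemma~\ref{forks} acquires further alternatives. We have not completed that analysis. For these pairs, the only proof we know remains that of \cite{KRSV1,KRSV2}.

\medskip\noindent\textbf{2.} The bound in Theorem~\ref{cover} is attained by $L(W_3)$.

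\end{document}
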